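\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{observ}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eq}{\stackrel{2}{\equiv}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{\bf\Large Equitable factorizations of graphs: the sharp tree-connectivity and a cut criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-equitable factorization of a graph $G$ is an edge-decomposition into factors $G_1,\ldots,G_k$ with $|d_{G_i}(v)-d_G(v)/k|<1$ for all $i$ and $v$. Hasanvand (2024) proved that a necessary degree condition for its existence is sufficient in $5(k-1)$-tree-connected graphs, and conjectured the same for $k$-tree-connected graphs. We prove this conjecture in a stronger form: $k-1$ edge-disjoint spanning trees are enough, and $k-2$ are not.

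Next, we remove the connectivity assumption altogether when no degree is an odd multiple of $k$. Such a graph has a $k$-equitable factorization if and only if it satisfies an explicit cut condition. For these graphs, the least edge-connectivity that makes the degree condition sufficient is exactly $k-2$.

Finally, for arbitrary degrees, we show that edge-connectivity $k+200k^{3/4}\sqrt{\ln n}$ is enough in graphs of order $n$. This is asymptotically best possible when $\ln n=o(\sqrt{k})$.
\end{abstract}

\section{Introduction}

All graphs are finite, loops and parallel edges are allowed, and $k\ge 2$ is an integer. We write $d_G(v)$ for the degree of a vertex $v$, to which a loop contributes two. For $X\subseteq V(G)$, we write $d_G(X)$ for the number of edges leaving $X$, and $G[X]$ for the subgraph induced by $X$. The remainder of an integer $x$ modulo $k$ is $[x]_k$, and $x\eq y$ means that $x-y$ is even. A {\bf factor} is a spanning subgraph, and a {\bf factorization} is a sequence of factors whose edge sets partition $E(G)$. A factorization $G_1,\ldots,G_k$ is {\bf $k$-equitable} if $|d_{G_i}(v)-d_G(v)/k|<1$ for all $i$ and $v$. A {\bf $T$-join} is a factor whose set of odd-degree vertices is $T$. A graph is {\bf $m$-tree-connected} if it has $m$ edge-disjoint spanning trees; a graph with one vertex has this property for every $m$. For a real number $\lambda$, the graph $G$ is {\bf $\lambda$-edge-connected} if $d_G(X)\ge\lambda$ whenever $\emptyset\ne X\subsetneq V(G)$, and {\bf odd-$\lambda$-edge-connected} if $d_G(X)\ge\lambda$ whenever $d_G(X)$ is odd. By the theorem of Nash-Williams and Tutte \cite{NW,Tutte}, every $2m$-edge-connected graph is $m$-tree-connected.

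Equitable factorizations exist in all bipartite graphs, by a theorem of de Werra (1971) \cite{Werra}. Hilton and de Werra (1994) \cite{HW} found them in simple graphs with no degree divisible by $k$, and Zhang and Liu (2011) \cite{ZL} allowed the vertices with degree divisible by $k$ to induce a forest. Using orientations modulo $k$, Thomassen (2020) \cite{Thomassen} treated highly edge-connected $kr$-regular graphs. Hasanvand (2022) \cite{H22} extended this approach to $(3k-3)$-edge-connected graphs satisfying a sufficient condition on their degrees. In 2024 he obtained the following characterization, at the price of a higher connectivity.

\begin{thm}[{\cite[Theorem 3.9]{H24}}]\label{thm:old}
A $5(k-1)$-tree-connected graph $G$ has a $k$-equitable factorization if and only if there are numbers $x_i(v)\in\{0,1\}$, for $1\le i\le k$ and $v\in V(G)$, such that
\begin{equation}\label{eq:x}
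\sum_{i}x_i(v)=[d_G(v)]_k\ \text{ for every }v,\qquad
\sum_{v}x_i(v)\eq\sum_{v}\lfloor d_G(v)/k\rfloor\ \text{ for every }i.
\end{equation}
\end{thm}

He conjectured that $k$ edge-disjoint spanning trees suffice \cite[Conjecture 3.10]{H24}. To state our results, consider the following requirement on a set $X\subseteq V(G)$:
\begin{equation}\label{eq:cut}
d_G(X)+\sum_{v\in X}|d_G(v)-kf(v)|\ge k\qquad\text{for every $f:X\to\mathbb Z$ with $\sum_{v\in X}f(v)$ odd.}
\end{equation}
We say that $G$ satisfies the {\bf degree condition} if (\ref{eq:cut}) holds for $X=V(G)$, and the {\bf cut condition} if it holds for every $X$. Both are necessary for a $k$-equitable factorization, and the degree condition is equivalent to the solvability of (\ref{eq:x}); see Lemma~\ref{lem:pattern}. In Section~\ref{sec:trees}, we prove the conjecture with one tree fewer, which is the exact threshold.

\begin{thm}\label{thm:trees}
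A $(k-1)$-tree-connected graph has a $k$-equitable factorization if and only if it satisfies the degree condition. For every $k$, this fails for some $(k-2)$-tree-connected simple graph.
\end{thm}

The cut condition is not sufficient in all graphs, as the Petersen graph shows for $k=3$. Indeed, the existence of a $3$-equitable factorization of a cubic graph is an NP-complete question \cite{Holyer}. In Section~\ref{sec:cuts}, we use the Goldberg--Seymour theorem to show that the whole difficulty comes from degrees that are odd multiples of $k$. The next theorem assumes no connectivity, and it is a multigraph counterpart of the theorem of Hilton and de Werra. It is a special case of Theorem~\ref{thm:general}.

\begin{thm}\label{thm:cuts}
Let $G$ be a graph in which no degree is an odd multiple of $k$. Then $G$ has a $k$-equitable factorization if and only if it satisfies the cut condition.
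\end{thm}

In terms of edge-connectivity, Theorem~\ref{thm:trees} lowers the bound $10(k-1)$ of \cite{H24} to $2k-2$. For the graphs in Theorem~\ref{thm:cuts}, the sharp bound is $k-2$ (Corollary~\ref{cor:k-2}). In Section~\ref{sec:edge}, we approach the bound $k$ with no restriction on the degrees.

\begin{thm}\label{thm:edge}
A $(k+200k^{3/4}\sqrt{\ln n})$-edge-connected graph of order $n$ has a $k$-equitable factorization if and only if it satisfies the degree condition.
\end{thm}

The leading term $k$ is best possible. We have not been able to remove the dependence on $n$, so the best edge-connectivity valid for all graphs remains undetermined when $k\ge4$.

Our proofs do not use orientations. They rest on the fact that, in every graph, the existence of an equitable factorization is purely a question about parities (Corollary~\ref{cor:parity}).

\section{Preliminary results: from parities to degrees}\label{sec:prelim}

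\subsection{Balancing a factorization}

Recoloring two factors along an Euler tour is the classical way to obtain degrees that differ by at most two; see \cite{HW}. We need a version that keeps track of parities. For two factors of a $2$-edge-connected graph, a related statement is \cite[Corollary 7.8]{H24}. Cao, Liu, and Wang \cite{CLW} have recently used parity-preserving exchanges to balance lists of joins, in their work on capacitated edge-colorings.

\begin{lem}\label{lem:two}
Let $F_1,F_2$ be a factorization of a graph $H$. Then $H$ has a factorization $H_1,H_2$ with the following properties:
\begin{itemize}
\item If $d_H(v)$ is odd, then $|d_{H_1}(v)-d_{H_2}(v)|=1$.
\item If $d_H(v)$ is even, then $|d_{H_1}(v)-d_{H_2}(v)|\le2$ and $d_{H_1}(v)\eq d_{F_1}(v)$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $H$ is connected and has an edge. Let $S$ be the set of vertices $v$ of even degree for which $d_H(v)/2+d_{F_1}(v)$ is odd. Add a loop at each vertex of $S$. If $H$ has vertices of odd degree, also add a new vertex $z$ and join it once to each of them. The resulting graph $H^+$ is Eulerian. If $z$ was not added, then
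$$|E(H^+)|=|E(H)|+|S|\eq\sum_v d_H(v)/2+\sum_v\big(d_H(v)/2+d_{F_1}(v)\big)\eq0.$$
Color the edges of an Euler tour alternately with $1$ and $2$, starting at $z$ if it exists. In both cases, every vertex of $H$ has the same degree in the two colors. Let $H_i$ consist of the edges of $H$ with color $i$.

A vertex of odd degree loses one added edge, so its two degrees differ by one. A vertex $v\notin S$ of even degree has degree $d_H(v)/2$ in both factors. A vertex $v\in S$ loses one loop, so its degrees are $d_H(v)/2-1$ and $d_H(v)/2+1$. The parities are correct by the definition of $S$.
\end{proof}

\begin{thm}\label{thm:balance}
Let $F_1,\ldots,F_k$ be a factorization of a graph $G$. Then $G$ has a factorization $G_1,\ldots,G_k$ such that for every vertex $v$,
\begin{itemize}
\item $|\{i:d_{G_i}(v)\text{ is odd}\}|=|\{i:d_{F_i}(v)\text{ is odd}\}|$,
\item $|d_{G_i}(v)-d_{G_j}(v)|\le2$ for all $i$ and $j$.
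\end{itemize}
\end{thm}

\begin{proof}
Among the factorizations with the first property, choose one minimizing $\sum_i\sum_v d_{G_i}(v)^2$. Suppose that $|d_{G_i}(u)-d_{G_j}(u)|\ge3$ for some vertex $u$, and replace $G_i,G_j$ by the factorization of $G_i\cup G_j$ given by Lemma~\ref{lem:two}. Consider the two degrees at any vertex $v$. If their sum is odd, then exactly one of them is odd both before and after the change, and their new difference is one. If their sum is even, then both keep their parities. Their difference is then unchanged modulo $4$, and its new absolute value is at most two. So the first property is preserved, the absolute difference increases at no vertex, and it decreases at $u$. Hence the sum of squares decreases, a contradiction.
\end{proof}

\subsection{Parity patterns}

For $v\in V(G)$, let $s(v)$ be the distance from $d_G(v)$ to the nearest even multiple of $k$. Then $0\le s(v)\le k$ and $s(v)\eq d_G(v)$. Also, $k-s(v)$ is the distance from $d_G(v)$ to the nearest odd multiple of $k$. A {\bf parity pattern} of $G$ is a sequence $T_1,\ldots,T_k$ of vertex sets of even size such that every vertex $v$ lies in exactly $s(v)$ of them.

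\begin{cor}\label{cor:parity}
A graph $G$ has a $k$-equitable factorization if and only if it has a parity pattern $T_1,\ldots,T_k$ and edge-disjoint factors $F_1,\ldots,F_{k-1}$ such that each $F_i$ is a $T_i$-join.
\end{cor}

\begin{proof}
Write $d_G(v)=qk+r$ with $0\le r<k$. In a $k$-equitable factorization, $v$ has degree $q+1$ in $r$ factors and degree $q$ in the others. The number of odd degrees is $r$ when $q$ is even and $k-r$ when $q$ is odd, and so it equals $s(v)$. Hence the sets of odd-degree vertices of the factors form a parity pattern.

Conversely, since $s(v)\eq d_G(v)$, the edges outside $F_1\cup\cdots\cup F_{k-1}$ form a $T_k$-join $F_k$. Let $G_1,\ldots,G_k$ be given by Theorem~\ref{thm:balance}. Suppose that some vertex $v$ has degree $a-1$ in $n_-$ factors and degree $a+1$ in $n_+$ factors, where $n_-,n_+>0$. All its other degrees equal $a$, so
$$|d_G(v)-ka|=|n_+-n_-|<n_++n_-.$$
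But $n_++n_-$ equals $s(v)$ when $a$ is even and $k-s(v)$ when $a$ is odd. This contradicts the definition of $s(v)$. Thus the degrees at each vertex differ by at most one, and the factorization is $k$-equitable.
\end{proof}

\begin{remark}
As is well known, the sizes of the factors can then be equalized too. Suppose that $|E(G_i)|\ge|E(G_j)|+2$. At each vertex, pair edge-ends of $G_i$ with edge-ends of $G_j$, leaving at most one unpaired. This splits $G_i\cup G_j$ into alternating trails, one of which has one more edge of $G_i$ than of $G_j$. Exchanging the two factors along it preserves equitability and brings their sizes closer. So we may always require $\big||E(G_i)|-|E(G)|/k\big|<1$ in addition.
\end{remark}

For $U\subseteq X\subseteq V(G)$, put
$$\sigma(X,U)=\sum_{v\in U}(k-s(v))+\sum_{v\in X\setminus U}s(v).$$
This is the minimum of $\sum_{v\in X}|d_G(v)-kf(v)|$ over all $f:X\to\mathbb Z$ that are odd precisely on $U$. Hence (\ref{eq:cut}) says that
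\begin{equation}\label{eq:sigma}
d_G(X)+\sigma(X,U)\ge k\qquad\text{for every $U\subseteq X$ of odd size.}
\end{equation}
Since $d_G(X)\eq\sum_{v\in X}s(v)$, the left side always has the parity of $k$. So it suffices to verify (\ref{eq:sigma}) with $k-1$ on the right.

The next lemma is essentially contained in \cite[Theorem 3.11 and Observation 8.7]{H24}. We include the arguments in our notation.

\begin{lem}\label{lem:pattern}
Every graph with a $k$-equitable factorization satisfies the cut condition. Moreover, for every graph $G$, the degree condition, the solvability of {\rm(\ref{eq:x})}, and the existence of a parity pattern are equivalent.
\end{lem}

\begin{proof}
If every vertex $v$ lies in exactly $s(v)$ of the sets $T_1,\ldots,T_k$, then
\begin{equation}\label{eq:count}
\sigma(X,U)=\sum_i|(T_i\cap X)\sd U|.
\end{equation}
Let $G_1,\ldots,G_k$ be $k$-equitable, and let $T_i$ be the set of odd-degree vertices of $G_i$. Since $d_{G_i}(X)\eq|T_i\cap X|$, the number $d_{G_i}(X)+|(T_i\cap X)\sd U|$ is odd, and hence positive, whenever $|U|$ is odd. Summing over $i$ gives (\ref{eq:sigma}).

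Solutions of (\ref{eq:x}) correspond to parity patterns through $T_i=\{v:\lfloor d_G(v)/k\rfloor+x_i(v)\text{ is odd}\}$. A parity pattern gives the degree condition by (\ref{eq:count}), since $T_i\ne U$ when $|U|$ is odd.

Now assume the degree condition. Choose sets $T_1,\ldots,T_k$ covering each $v$ exactly $s(v)$ times, with as few sets of odd size as possible. As $\sum_v s(v)$ is even, the number of such sets is even. Suppose that $|T_1|$ and $|T_2|$ are odd. All sets of odd size are equal to one set $U$, since otherwise we could move a vertex from one of them to another. If $|T_i|$ is even and $T_i\sd U$ contains two vertices $v$ and $w$, then replacing $T_1,T_2,T_i$ by $T_1\sd\{v\}$, $T_2\sd\{w\}$, $T_i\sd\{v,w\}$ improves our choice. Therefore (\ref{eq:count}) gives $\sigma(V(G),U)\le k-2$, a contradiction.
\end{proof}

\section{Equitable factorizations in tree-connected graphs}\label{sec:trees}

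\subsection{The sharp tree-connectivity}

A tree has a $T$-join for every vertex set $T$ of even size: pair up the vertices of $T$ and take the symmetric difference of the connecting paths. We apply this to edge-disjoint trees, as in Jaeger's proof of the $4$-flow theorem \cite{Jaeger}.

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
The necessity is part of Lemma~\ref{lem:pattern}. If $G$ satisfies the degree condition, the same lemma gives a parity pattern $T_1,\ldots,T_k$. Take $k-1$ edge-disjoint spanning trees, choose a $T_i$-join in the $i$-th tree, and apply Corollary~\ref{cor:parity}.

For the sharpness, define a graph $B$ as follows. If $k$ is even, delete a matching of size $(k-2)/2$ from $K_{3k+1}$. If $k$ is odd, delete from $K_{3k+2}$ the edges of a path on $k$ vertices and of a perfect matching on the other vertices. Then $B$ has odd order, $k-2$ of its vertices have degree $3k-1$, and the others have degree $3k$. A nonempty set $X$ with $|X|\le|V(B)|/2$ has $d_B(X)\ge|X|(3k-|X|)\ge2k$, so $B$ is $k$-tree-connected.

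Join two copies of $B$ by a matching between their vertices of degree $3k-1$. The resulting simple graph $G$ is $(k-2)$-tree-connected, $3k$-regular, and of even order. It satisfies the degree condition, because $T_1=\cdots=T_k=V(G)$ is a parity pattern. However, every $3$-regular factor contains one of the $k-2$ joining edges, so $G$ has no $k$-equitable factorization.
\end{proof}

\begin{remark}
In the discussion preceding \cite[Conjecture 3.10]{H24}, the triangle with all edges of multiplicity $2t$, where $k=3t+1\ge4$, is offered as evidence that $k-1$ trees do not suffice. This graph is indeed $(k-1)$-tree-connected and has no $k$-equitable factorization. It does not conflict with Theorem~\ref{thm:trees}, because it violates the degree condition: for $f=1$, we have $\sum_v|d_G(v)-kf(v)|=3(t-1)<k$.
\end{remark}

\subsection{Applications: degree bounds and regular factorizations}

The first corollary replaces $10(k-1)$ by $2(k-1)$ in \cite[Theorem 1.4]{H24}.

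\begin{cor}
Every $(2k-2)$-edge-connected graph $G$ with $\sum_v\min\{[d_G(v)]_k,[k-d_G(v)]_k\}\ge k-1$ has a $k$-equitable factorization.
\end{cor}

\begin{proof}
The hypothesis gives $\sigma(V(G),U)\ge k-1$ for every $U$, which implies the degree condition by the parity remark after (\ref{eq:sigma}). Now apply Theorem~\ref{thm:trees}.
\end{proof}

For $f=\lfloor d_G/k\rfloor$ and $f=\lceil d_G/k\rceil$, the next result was proved in \cite[Corollary 6.3]{H24} for graphs that are $(2k-2)$-tree-connected or $(3k-3)$-edge-connected.

\begin{cor}
Let $G$ be a $(k-1)$-tree-connected graph and let $f:V(G)\to\mathbb Z$. The following are equivalent:
\begin{itemize}
\item $G$ has a factorization $G_1,\ldots,G_k$ such that, for all $i$, we have $d_{G_i}(v)\ge f(v)$ whenever $d_G(v)\ge kf(v)$, and $d_{G_i}(v)\le f(v)$ whenever $d_G(v)\le kf(v)$.
\item $\sum_v f(v)$ is even or $\sum_v|d_G(v)-kf(v)|\ge k$.
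\end{itemize}
\end{cor}

\begin{proof}
Put $r(v)=|d_G(v)-kf(v)|$ and $t=\sum_v f(v)$. Given such a factorization, we have $\sum_v r(v)=\sum_i\sum_v|d_{G_i}(v)-f(v)|$, and each inner sum has the parity of $t$. This proves the necessity.

Conversely, give each vertex $v$ exactly $r(v)$ tokens. Their total number has the parity of $kt$, and it is at least $k$ if $t$ is odd. So they can be put into $k$ boxes in such a way that the number in each box has the parity of $t$. Let $r_i(v)$ be the number of tokens of $v$ in box $i$, and let $T_i=\{v:f(v)+r_i(v)\text{ is odd}\}$. Each $|T_i|$ is even, and the number of sets containing $v$ has the parity of $d_G(v)$. Choose edge-disjoint $T_i$-joins for $i<k$ in the spanning trees; the remaining edges form a $T_k$-join.

After applying Theorem~\ref{thm:balance}, at most $r(v)$ of the degrees at $v$ differ in parity from $f(v)$. Suppose that $d_G(v)\ge kf(v)$ and some $d_{G_i}(v)$ is less than $f(v)$. Then all degrees at $v$ are at most $f(v)+1$, and at most $r(v)$ of them attain this value. Hence $d_G(v)\le kf(v)+r(v)-1$, a contradiction. The other case is symmetric.
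\end{proof}

Thomassen \cite{Thomassen} proved the next statement with $3k-2$ in place of $2k-1$. For $k=r=3$, he obtained the bound $5$ under the assumption of Tutte's $3$-flow conjecture.

\begin{cor}
If $k$ and $r$ are odd, then every odd-$(2k-1)$-edge-connected $kr$-regular graph $G$ has a factorization into $r$-regular factors.
\end{cor}

\begin{proof}
Shu, Zhang, and Zhang \cite{SZZ} proved that every odd-$(2m+1)$-edge-connected graph has $m$ edge-disjoint $T$-joins, where $T$ is its set of odd-degree vertices. Take $m=k-1$ and apply Corollary~\ref{cor:parity} with $T_1=\cdots=T_k=V(G)$.
\end{proof}

\section{Graphs with arbitrary connectivity: a cut criterion}\label{sec:cuts}

We need two tools. The first is the Goldberg--Seymour theorem, proved by Chen, Jing, and Zang.

\begin{thm}[\cite{CJZ}]\label{thm:GS}
Let $H$ be a loopless graph with maximum degree at most $k-1$. If $2|E(H[Y])|\le k(|Y|-1)$ for every vertex set $Y$ of odd size, then $H$ has a proper edge-coloring with $k$ colors.
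\end{thm}

To {\bf split off} two edges $wx$ and $wy$ is to replace them by one edge $xy$; if $x=y$, we simply delete them. The second tool is a standard variant of Lov\'asz's splitting lemma \cite{Lovasz}, which we prove for completeness.

\begin{lem}\label{lem:split}
Let $H$ be a loopless graph and let $T\subseteq V(H)$ have even size. Assume that $d_H(v)\eq k$ for $v\in T$, that all other degrees are even, and that $d_H(Y)\ge k$ whenever $|Y\cap T|$ is odd. If $w\notin T$ has positive degree, then two edges at $w$ can be split off so that these assumptions still hold.
\end{lem}

\begin{proof}
Call $Y$ odd if $|Y\cap T|$ is odd. In this case $d_H(Y)\eq k$, and the complement of $Y$ is also odd. Fix an edge $wx$, and call $Y$ tight if it is odd, $d_H(Y)=k$, $x\in Y$, and $w\notin Y$. Splitting off $wx$ and $wy$ preserves the parities of all degrees. It lowers $d_H(Y)$ by two if $Y$ separates $w$ from both $x$ and $y$, and it changes no other cut. So if the lemma fails, then every neighbor of $w$ lies in a tight set.

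Let $Y$ and $Y'$ be tight. If $Y\cap Y'$ is not odd, then $Y\setminus Y'$ and $Y'\setminus Y$ are odd. Since $wx$ joins $Y\cap Y'$ to the complement of $Y\cup Y'$, we get
$$2k=d_H(Y)+d_H(Y')\ge d_H(Y\setminus Y')+d_H(Y'\setminus Y)+2\ge2k+2,$$
which is impossible. Thus $Y\cap Y'$ and $Y\cup Y'$ are odd, and submodularity shows that $Y\cup Y'$ is tight. Consequently, one tight set $Y$ contains all neighbors of $w$. Then $Y\cup\{w\}$ is odd and $d_H(Y\cup\{w\})=k-d_H(w)<k$, a contradiction.
\end{proof}

Call a set $W\subseteq V(G)$ {\bf rigid} if $d_G(v)$ is divisible by $k$ for every $v\in W$ and $\sum_{v\in W}d_G(v)$ is an odd multiple of $k$. Theorem~\ref{thm:cuts} is the case of the following result in which all parts are single vertices. The passage from packing joins to edge-coloring is a known device. For planar graphs it appears in work of Guenin \cite{Guenin} and, with an auxiliary vertex, in \cite{CLW}. The point here is that the auxiliary vertex supplies the spare color required by Theorem~\ref{thm:GS}.

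\begin{thm}\label{thm:general}
Let $G$ be a graph. Assume that $V(G)$ has a partition such that, for each part $W$, the set $W$ is not rigid and $G[W]$ is $(k-1)$-tree-connected. Then $G$ has a $k$-equitable factorization if and only if it satisfies the cut condition.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:pattern}, only the sufficiency needs proof. Let
$$R=\{v:s(v)=k\},\qquad N=\{v:0<s(v)<k\}.$$
If $|W\cap R|$ is odd for a part $W$, then $W$ meets $N$, because $W$ is not rigid. Choose one vertex of $W\cap N$ in each such part, and let $A$ be the set of chosen vertices. Then every part contains an even number of vertices of $R\cup A$. Put $t(v)=k-s(v)$ for $v\in A$ and $t(v)=s(v)$ for $v\in N\setminus A$, so that $1\le t(v)\le k-1$.

\medskip\noindent{\bf Step 1. An auxiliary graph.}
Contract each part $W$ to a vertex $[W]$, deleting the edges inside it. Add a vertex $z$ and a set of new vertices $N'=\{v':v\in N\}$. For $v\in W\cap N$, join $v'$ to $[W]$ by $t(v)$ edges and to $z$ by $k-t(v)$ edges. Call the resulting loopless graph $G'$. Each $v'$ has degree $k$. The degree of $[W]$ is
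$$d_G(W)+\sum_{v\in W\cap N}t(v)\eq\sum_{v\in W}s(v)+\sum_{v\in W\cap N}s(v)+k|W\cap A|\eq k|W\cap(R\cup A)|\eq0.$$
It follows that $d_{G'}(z)\eq k|N|$. Let $T$ be the one of $N'$ and $N'\cup\{z\}$ that has even size. Then all degrees have the parities required in Lemma~\ref{lem:split}.

We claim that $d_{G'}(Y)\ge k$ whenever $|Y\cap T|$ is odd. By taking complements, we may assume that $z\notin Y$. Let $X$ be the union of the parts $W$ with $[W]\in Y$, and let $U_0=\{v\in N:v'\in Y\}$, so that $|U_0|$ is odd. If some $v\in U_0$ lies outside $X$, then all $k$ edges at $v'$ leave $Y$. Otherwise $U=U_0\sd(X\cap(R\cup A))$ is a subset of $X$ of odd size, and by (\ref{eq:sigma}),
$$d_{G'}(Y)=d_G(X)+\sum_{v\in U_0}(k-t(v))+\sum_{v\in(X\cap N)\setminus U_0}t(v)=d_G(X)+\sigma(X,U)\ge k.$$
Here we used that the vertices of $X\setminus N$ contribute nothing to $\sigma(X,U)$.

\medskip\noindent{\bf Step 2. Coloring the auxiliary graph.}
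Apply Lemma~\ref{lem:split} repeatedly at the vertices $[W]$ until all of them are isolated, and then delete them. We obtain a loopless graph $H'$ on $N'\cup\{z\}$. Degrees never increase and $N'\subseteq T$, so each $v'$ has degree exactly $k$ throughout. In particular, no deleted pair of parallel edges was incident with a vertex of $N'$. The $k-t(v)\ge1$ original edges $v'z$ are still present. Hence $H=H'-z$ has maximum degree at most $k-1$. For every $Y\subseteq N'$ of odd size,
$$2|E(H[Y])|=k|Y|-d_{H'}(Y)\le k(|Y|-1).$$
By Theorem~\ref{thm:GS}, the graph $H$ has a proper edge-coloring with colors $1,\ldots,k$. Extend it to the edges at $z$ so that each $v'$ meets every color exactly once.

Now undo the splittings in reverse order. Each restored pair of edges receives the color of the edge that replaced it, or color $1$ if the pair was deleted. In the resulting coloring of $G'$, each $v'$ still meets every color once, and each $[W]$ has even degree in every color.

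\medskip\noindent{\bf Step 3. Returning to $G$.}
Let $C_i$ be the set of $v\in N$ for which color $i$ appears on one of the $t(v)$ edges from $v'$ to its contracted part. Put $T_i=C_i\sd(R\cup A)$. Each $v\in N$ lies in exactly $t(v)$ of the sets $C_i$, so each $v\in V(G)$ lies in exactly $s(v)$ of the sets $T_i$.

Let $E_i$ be the set of edges of $G$ that join different parts and have color $i$. Let $O_i$ be the set of vertices of $G$ incident with an odd number of edges of $E_i$. Since $[W]$ has even degree in color $i$,
$$|O_i\cap W|\eq|C_i\cap W|\eq|T_i\cap W|$$
for every part $W$. In particular, $|T_i|\eq|O_i|\eq0$, so $T_1,\ldots,T_k$ is a parity pattern. Fix $k-1$ edge-disjoint spanning trees in each $G[W]$. For $i<k$, choose a $((O_i\sd T_i)\cap W)$-join in the $i$-th tree of each $G[W]$, and add these joins to $E_i$. This gives edge-disjoint $T_i$-joins of $G$ for $1\le i<k$, and Corollary~\ref{cor:parity} completes the proof.
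\end{proof}

\begin{cor}\label{cor:k-2}
Let $G$ be a $(k-2)$-edge-connected graph in which no degree is an odd multiple of $k$. Then $G$ has a $k$-equitable factorization if and only if it satisfies the degree condition. For $k\ge3$, the number $k-2$ cannot be replaced by $k-3$.
\end{cor}

\begin{proof}
Since $s(v)<k$ for all $v$, we have $\sigma(X,U)\ge1$ whenever $U\ne\emptyset$. So the left side of (\ref{eq:sigma}) is at least $k-1$ for every nonempty proper subset $X$, and by parity it is at least $k$. Hence the degree condition implies the cut condition, and Theorem~\ref{thm:cuts} applies.

For the sharpness, join two vertices $u$ and $v$ by $k-3$ edges and put a loop at each. Then $s(u)=s(v)=k-1$. The degree condition holds with equality, but (\ref{eq:sigma}) fails for $X=U=\{u\}$.
\end{proof}

\section{Graphs with edge-connectivity close to $k$}\label{sec:edge}

\subsection{Packing joins with different terminal sets}

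For $n=1$, Theorem~\ref{thm:edge} is contained in Theorem~\ref{thm:trees}. For $n\ge2$, it follows from Lemma~\ref{lem:pattern}, Corollary~\ref{cor:parity}, and the next theorem.

\begin{thm}\label{thm:joins}
Let $G$ be a $(k+200k^{3/4}\sqrt{\ln n})$-edge-connected graph of order $n\ge2$, and let $T_1,\ldots,T_k$ be vertex sets of even size. Then $G$ has edge-disjoint factors $F_1,\ldots,F_k$ such that each $F_i$ is a $T_i$-join.
\end{thm}

We remove the joins one at a time, so that each removal lowers a smoothed edge-connectivity by little more than one. In this subsection, all graphs have the same vertex set of size $n\ge2$, and $L=\ln n$. Sums over $S$ run over the nonempty vertex sets avoiding one fixed vertex, so that each cut is counted once. We use two known results. The first follows from the Edmonds--Johnson description of the $T$-join polyhedron, applied to the constant vector $1/D$.

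\begin{lem}[\cite{EJ}]\label{lem:EJ}
Let $F$ be a $D$-edge-connected graph, where $D>0$, with nonnegative edge costs $c$. For every vertex set $T$ of even size, $F$ has a $T$-join of cost at most $c(E(F))/D$.
\end{lem}

\begin{lem}[\cite{KS}]\label{lem:KS}
If $\rho>0$ and $j$ is a positive integer, then a $\rho$-edge-connected graph of order $n$ has at most $n^{2j}$ cuts of size at most $j\rho$.
\end{lem}

Suppose that $H$ is $\rho$-edge-connected, $\rho>0$, and $a\rho\ge5L$. Then $n^4e^{-a\rho}\le1/2$. Grouping the cuts according to $j=\lfloor d_H(S)/\rho\rfloor$, we obtain
\begin{equation}\label{eq:sum}
\sum_S e^{-ad_H(S)}\le\sum_{j\ge1}n^{2j+2}e^{-aj\rho}\le\sum_{j\ge1}(n^4e^{-a\rho})^j\le n^5e^{-a\rho}.
\end{equation}
For $\rho>0$, put $\beta_\rho=L^{1/2}\rho^{-3/4}$. Call a graph $H$ {\bf $\rho$-good} if
$$\sum_S e^{-\beta_\rho(d_H(S)-\rho)}\le1.$$
A $\rho$-good graph is $\rho$-edge-connected. It is also $\rho'$-good for $0<\rho'\le\rho$, because $\beta_{\rho'}\ge\beta_\rho$.

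\begin{lem}\label{lem:step}
Let $H$ be $\rho$-good, where $\rho\ge10^8L^2$, and let $T$ be a vertex set of even size. Then $H$ has a $T$-join $J$ such that $H\setminus E(J)$ is $\rho'$-good, where $\rho'=\rho-1-100L^{1/2}\rho^{-1/4}$.
\end{lem}

\begin{proof}
Write $\beta=\beta_\rho$, $\eta=L^{1/2}\rho^{-1/4}\le1/100$, and $p=24\rho^{-1/2}<1$. Then
$$\eta^2p\rho=24L,\qquad\beta p\rho=24\eta,\qquad\beta\rho=L/\eta,\qquad pL=24\eta^2.$$
Following Karger \cite{Karger}, form a random factor $F$ by keeping each edge of $H$ independently with probability $p$. By the Chernoff bound, the inequalities
\begin{equation}\label{eq:sample}
(1-\eta)p\,d_H(S)\le d_F(S)\le(1+\eta)p\,d_H(S)
\end{equation}
fail for a given $S$ with probability at most $2e^{-\eta^2p\,d_H(S)/3}$. By (\ref{eq:sum}), these probabilities sum to at most $2n^5e^{-8L}<1$. Fix a factor $F$ satisfying (\ref{eq:sample}) for all $S$.

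Put $w_S=e^{-\beta(d_H(S)-\rho)}$, so that $\sum_S w_S\le1$. Define the cost of an edge of $F$ to be the sum of $w_Se^{\beta d_F(S)}$ over the sets $S$ that it leaves. Since $F$ is $(1-\eta)p\rho$-edge-connected, Lemma~\ref{lem:EJ} gives a $T$-join $J$ of $F$ whose cost satisfies
$$c(J)\le\frac{1}{(1-\eta)p\rho}\sum_S w_Se^{\beta d_F(S)}d_F(S)\le\frac{1+\eta}{1-\eta}\sum_S w_S\,\frac{d_H(S)}{\rho}\,e^{2\beta p\,d_H(S)}.$$
Let $\theta=1/(\beta\rho)+2p=(\eta+48\eta^2)/L$, which is less than $1/2$. The inequality $x\le e^{x-1}$ gives
$$\frac{d_H(S)}{\rho}\,e^{2\beta p\,d_H(S)}\le e^{2\beta p\rho}\,e^{\theta\beta(d_H(S)-\rho)}=e^{48\eta}w_S^{-\theta}.$$
By (\ref{eq:sum}) with $a=\beta/2$, we have $\sum_S w_S^{1/2}\le n^5$. Thus H\"older's inequality yields
$$\sum_S w_S^{1-\theta}\le\Big(\sum_S w_S\Big)^{1-2\theta}\Big(\sum_S w_S^{1/2}\Big)^{2\theta}\le e^{10L\theta}\le e^{14.8\eta}.$$
Also $(1+\eta)/(1-\eta)\le e^{2.1\eta}$. Therefore $c(J)\le e^{65\eta}\le1+100\eta$, where the last step uses convexity and $e^{0.65}<2$.

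Finally, since $e^x\le1+xe^x$ and $d_J(S)\le d_F(S)$,
$$\sum_S w_Se^{\beta d_J(S)}\le1+\beta c(J)\le e^{\beta(1+100\eta)}.$$
For $H'=H\setminus E(J)$, this says that $\sum_S e^{-\beta(d_{H'}(S)-\rho')}\le1$. In particular, $d_{H'}(S)\ge\rho'$ for all $S$. So the inequality remains true when $\beta$ is replaced by the larger number $\beta_{\rho'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joins}]
Put $M=k^{3/4}L^{1/2}$ and $\lambda=k+200M$. If $200M\ge k$, then $G$ is $k$-tree-connected, and we take one join from each tree. So assume that $200M<k$. Then $L^{1/2}<k^{1/4}/200$, which gives $10^8L^2<13M$. For $0\le j\le k$, let
$$\rho_j=13M+j+134L^{1/2}j^{3/4}.$$
We have $\rho_k=k+147M<2k$, and so $\beta_{\rho_k}(\lambda-\rho_k)\ge53\cdot2^{-3/4}L\ge5L$. Applying (\ref{eq:sum}) with $\rho=\lambda$ and $a=\beta_{\rho_k}$ shows that $G$ is $\rho_k$-good. For $j\ge1$, we have $j^{3/4}-(j-1)^{3/4}\ge\frac34j^{-1/4}$ and $\rho_j\ge j$. Hence
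$$\rho_j-\rho_{j-1}\ge1+100L^{1/2}\rho_j^{-1/4}.$$
By Lemma~\ref{lem:step}, every $\rho_j$-good graph therefore has a $T_j$-join whose removal leaves a $\rho_{j-1}$-good graph. Applying this for $j=k,k-1,\ldots,1$ gives the required factors.
\end{proof}

\subsection{The remaining gap}

The dependence on $n$ cannot be removed from Theorem~\ref{thm:joins}.

\begin{observ}\label{obs:cycle}
There is a $(2k-2)$-edge-connected graph of order $2^k$, with vertex sets $T_1,\ldots,T_k$ of even size, that has no family of edge-disjoint $T_i$-joins, $1\le i\le k$.
\end{observ}

\begin{proof}
Label the edges of a cycle of length $2^k$ bijectively by the subsets $I$ of $\{1,\ldots,k\}$. Let $T_i$ be the set of odd-degree vertices of the factor formed by the edges with $i\in I$. Replace each edge by a bundle of $k-1$ parallel edges. The bundles in which a $T_i$-join has an odd number of edges are either exactly those with $i\in I$ or exactly those with $i\notin I$. Hence, for any choice of the $k$ joins, some bundle meets all of them.
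\end{proof}

Let $\lambda(k)$ be the least integer such that every $\lambda(k)$-edge-connected graph satisfying the degree condition has a $k$-equitable factorization. For $k\ge3$ with $k\ne5$, there are $k$-edge-connected $k$-regular graphs of even order with no proper $k$-edge-coloring \cite{Meredith}; see also \cite{MMSW}. Together with Theorem~\ref{thm:trees}, this gives
$$k+1\le\lambda(k)\le2k-2$$
for these $k$. In particular, $\lambda(3)=4$. We leave the following open.

\begin{conj}
$\lambda(k)=(1+o(1))k$.
\end{conj}

By Corollary~\ref{cor:k-2} and Theorem~\ref{thm:edge}, counterexamples would have to contain vertices whose degrees are odd multiples of $k$, and to have order $e^{\Omega(\sqrt k)}$. Observation~\ref{obs:cycle} suggests that a proof will have to use the freedom in choosing the parity pattern.

\end{document}
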